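\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A short construction of exotic $D_\infty$-manifolds]
{A short construction of exotic 4-manifolds with infinite dihedral fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tagliente's theorem on infinite families of exotic closed $4$-manifolds with infinite dihedral fundamental group. The proof starts from products of surfaces, needs no homeomorphism classification, and applies whenever $b_2^+$ and $b_2^-$ are at least $9$.
\end{abstract}

\maketitle

\section{Introduction}

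A basic problem in dimension four is to decide which closed topological manifolds carry infinitely many smooth structures. For the infinite dihedral group $D_\infty$, Tagliente \cite[Theorem 1.1]{Tag} proved the following theorem in the range $a,b\geq 12$. Our purpose is to give a simpler proof.

Manifolds are smooth, connected and oriented. A closed $4$-manifold is \emph{irreducible} if, whenever it is a connected sum of two manifolds, one of them is a homotopy sphere.

\begin{theorem}\label{main}
Let $a,b\geq 9$. There are infinitely many pairwise non-diffeomorphic closed $4$-manifolds, all homeomorphic to one another, with $\pi_1\cong D_\infty$, $b_2^+=a$ and $b_2^-=b$. If $a=b$, they can all be chosen irreducible.
\end{theorem}

We regard $D_\infty$ as $\Z_2*\Z_2$. It is virtually cyclic and has abelianization $\Z_2\oplus\Z_2$. A manifold with this fundamental group therefore has $b_1=0$ and exactly three connected double covers. Its Seiberg--Witten invariant vanishes when $b_2^+$ is even, so we detect smooth structures in a double cover, as in \cite{LLP,BSS,Tag}.

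The proof in \cite{Tag} has two substantial inputs. The first is the family of signature zero manifolds of Baykur and Hamada \cite{BH}. These come from special factorizations in mapping class groups, and their fundamental group calculation has to be refined to handle complements of surfaces. The second is the topological classification of Hillman, Kasprowski, Powell and Ray, which requires control of the equivariant intersection form and of the $k$-invariant. We use neither input, and we quote no other exotic manifold.

Smaller signature zero manifolds have since been found \cite{Bay,APY}, and we do not try to optimize the bound $9$. The construction closest to ours is Baykur's \cite{Bay}. It sums a product of two genus $2$ surfaces with $T^4$ along the diagonal, and then follows based loops through eight Luttinger surgeries. We also sum along a graph of negative square, but we choose the pieces so that no calculation with based loops is needed. For sums along unbranched multisections of ruled surfaces, see \cite{Akh}.

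\subsection*{Idea of the proof of Theorem \ref{main}}
A ruled surface of genus $2$ contains a branched bisection of square $4$, on which a non-separating curve bounds an evident disk. We sum it with a surface bundle along a section of square $-4$. Over that curve, the complement of the section is the exterior of a fibered knot. The disk kills the meridian of the knot, and hence the whole fiber. Four Luttinger surgeries then leave the group $\Z_2$. A second free factor $\Z_2$ appears when we remove a surface and divide the boundary by a free involution. The genus of this surface controls $b_2^\pm$, so both parities are treated together. Finally, we change the smooth structure by knot surgery on \emph{slice} knots, for which a concordance provides an $s$-cobordism.

Several of these devices are borrowed. The boundary quotient is from \cite[Section 2.2]{BSS}, and \cite{Tag} combines it with knot surgery to obtain the group $D_\infty$. Killing a knot group through its meridian, and raising the genus of a surface by knot surgery, go back to \cite{FS}. Killing meridians with dual tori is standard \cite{FPS,BK}, and we use it in the form found in \cite[Section 2.2]{LT}. Concordances are used to build $s$-cobordisms, for rim surgery, in \cite[Section 4]{KR}.

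\subsection*{Organization}
Section \ref{basics} lists the general results we quote and proves the $s$-cobordism lemma. Section \ref{blocks} constructs the signature zero blocks. Section \ref{general} turns any such block into an exotic family, and Section \ref{final} deduces Theorem \ref{main}.

\section{Basics}\label{basics}

We write $\nu S$ for an open tubular neighborhood of $S$, and $E_K$ for the exterior of a knot $K\subset S^3$.

\subsection{Seiberg--Witten invariant}\label{sw}
For a closed $4$-manifold $M$ with $b_2^+>1$, put
\[
SW_M=\sum_{\mathfrak s}SW(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\Z[H^2(M;\Z)/\mathrm{Tors}].
\]
Orientation-preserving diffeomorphisms preserve this element up to sign. If $(M,\omega)$ is symplectic, then $SW_M\neq0$. Indeed, the canonical spin$^c$ structure has invariant $\pm1$, and no other spin$^c$ structure with non-zero invariant has the same value of $c_1\cdot[\omega]$ \cite{T94,T95}.

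\subsection{Symplectic sums}\label{sums}
Take connected symplectic surfaces of the same positive genus and of opposite squares in two closed symplectic $4$-manifolds. Glue their exteriors by any fiber-reversing isomorphism of the normal circle bundles that covers an orientation-preserving diffeomorphism of the surfaces. The result is symplectic, and up to scale the forms are unchanged away from the surfaces. If each summand contains another symplectic surface meeting the given one in a single positive transverse point, then the connected sum of these two can be taken to be symplectic. See \cite[Section 1 and Lemma 2.3]{Gom} or \cite[Section 10.2]{GS}.

A symplectic $4$-manifold is \emph{minimal} if it contains no symplectic sphere of square $-1$, or equivalently no smoothly embedded one \cite{Li}. A sum as above of two minimal manifolds is minimal \cite[Theorem 1.1]{Ush}. A closed minimal symplectic $4$-manifold with residually finite fundamental group is irreducible \cite{HK}.

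\subsection{Luttinger surgery}
Let $L$ be a Lagrangian torus with meridian $\mu$, and let $\lambda$ be the Lagrangian push-off of an essential simple closed curve on $L$. Luttinger surgery along this curve reglues $T^2\times D^2$ so that $\mu\lambda$ bounds a disk. The result is symplectic \cite{ADK}, with the same $\chi$ and $\sigma$, and the form is unchanged away from $L$. Minimality is preserved \cite[Proposition 3.1]{HL}.

\subsection{Knot surgery}\label{knots}
Given a torus $T\subset M$ of square zero, let
\[
M_K=(M-\nu T)\cup(S^1\times E_K),
\]
where the longitude of $K$ is glued to the meridian of $T$. We use the same gluing for all $K$. The unknot gives back $M$, and the cohomology of $M_K$ is naturally identified with that of $M$. If $b_2^+(M)>1$ and $[T]$ has infinite order, then
\begin{equation}\label{FSformula}
SW_{M_K}=\pm\, SW_M\cdot\Delta_K(e^{2T}),
\end{equation}
where $\Delta_K$ is the symmetrized Alexander polynomial. The formula is due to Fintushel and Stern \cite{FS}. Without assumptions on $\pi_1$ it is given by the product formula of \cite{T01} together with \cite{MT}; see also \cite[Theorem 3.1]{Chen}.

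Suppose that $M$ and $T$ are symplectic and that $K$ is fibered. Let $S^3_0(K)$ be the $0$-surgery on $K$. Then $S^1\times S^3_0(K)$ is a symplectic surface bundle over $T^2$, and $M_K$ is its symplectic sum with $M$ along a section \cite{FS}. The bundle has even intersection form, so it is minimal. Thus $M_K$ is symplectic, and it is minimal if $M$ is.

\subsection{Fundamental groups}
A connected subspace of $M$ is \emph{$\pi_1$-null} if all its loops are null-homotopic in $M$. We use two consequences of van Kampen's theorem. First, if $\mathcal T$ is a union of transverse surfaces in a $4$-manifold $M$, then $\pi_1(M)$ is the quotient of $\pi_1(M-\mathcal T)$ by the normal closure of the meridians. Second, suppose that $M=M'\cup M''$ is split along a connected hypersurface $N$ that is $\pi_1$-null in $M'$. Then
\begin{equation}\label{vK}
\pi_1(M)\cong\pi_1(M')*\bigl(\pi_1(M'')/\ncl{\pi_1(N)}\bigr).
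\end{equation}

\subsection{Homeomorphisms}
By Freedman's theorem, $s$-cobordant closed $4$-manifolds with virtually cyclic fundamental group are homeomorphic \cite[Theorem 7.1A]{FQ}. The following lemma supplies the $s$-cobordisms.

\begin{lemma}\label{slice}
Let $T$ be a torus of square zero in a closed $4$-manifold $M$, with $\partial\nu T$ $\pi_1$-null in $M-\nu T$. If $K$ is smoothly slice, then $M_K$ is $s$-cobordant to $M$.
\end{lemma}

\begin{proof}
Let $E\subset S^3\times I$ be the exterior of a concordance from the unknot to $K$. Then
\[
\mathcal M=\bigl((M-\nu T)\times I\bigr)\cup(S^1\times E)
\]
is a cobordism from $M$ to $M_K$. The groups of $E$ and of both knot exteriors are normally generated by a meridian. By \eqref{vK}, the inclusions of $M-\nu T$ in $M$, $M_K$ and $\mathcal M$ are therefore isomorphisms on $\pi_1$, and $S^1\times E$ is $\pi_1$-null in $\mathcal M$.

Fix either end of $\mathcal M$, and let $E'$ be the knot exterior at that end. Relative to this end, $\mathcal M$ has a handle decomposition with all handles in $S^1\times E$. As that piece is $\pi_1$-null, the relative chain complex of the universal cover is
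\[
\Z[\pi_1(\mathcal M)]\otimes_\Z C_*(S^1\times E,\,S^1\times E').
\]
The second factor is acyclic, since $E$ and $E'$ are homology circles with first homology generated by the meridian. Hence $\mathcal M$ is an $h$-cobordism. Its torsion comes from the Whitehead group of the trivial group, and so vanishes.
\end{proof}

\section{Building blocks}\label{blocks}

This section proves the following.

\begin{theorem}\label{block}
For each $g\geq1$ there is a closed minimal symplectic $4$-manifold $X$ with $\chi=20$ and $\sigma=0$, containing disjoint connected symplectic surfaces $S$ and $T$ of square zero and of genus $g$ and $1$ respectively, such that:
\begin{itemize}
\item[$(*)$] $X-(\nu S\cup\nu T)$ has fundamental group $\Z_2$, and both of its boundary components are $\pi_1$-null in it.
\end{itemize}
\end{theorem}

By a \emph{handle} in a surface we mean an embedded one-holed torus. A \emph{basis} of a handle is a pair of oriented simple closed curves in it that cross once, positively.

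\subsection{The ruled surface $R$}
Let $\Sigma$ be a closed surface of genus $2$. Fix two handles $U,V$ and a disk $D$ in $\Sigma$, all disjoint. Let $\phi\colon\Sigma\to S^2=\mathbb C\cup\{\infty\}$ be a smooth map that takes the interior of $D$ onto $S^2-\{1\}$ by an orientation-preserving diffeomorphism, and everything else to $1$. Give $R=\Sigma\times S^2$ a product symplectic form, and set
\[
C=\{(z,w)\in R\mid w^2=\phi(z)\}.
\]
Locally, $C$ is the graph of a map with non-negative Jacobian: over $\Sigma$ where $w\neq0,\infty$, and over $S^2$ near $w=0,\infty$. So $C$ is a smooth symplectic surface. Its class is $2[\Sigma]+[S^2]$, which gives $C^2=4$. The projection $q\colon C\to\Sigma$ is a double cover branched at $\phi^{-1}(0)$ and $\phi^{-1}(\infty)$, so $C$ has genus $4$.

Take a non-separating simple closed curve $c\subset V$. Join the two branch points by an embedded arc $\gamma\colon[0,1]\to\Sigma-U$ that crosses $c$ once. The circles $a_0=q^{-1}(\gamma)$ and $b_0=c\times\{1\}$ cross once, so a thin neighborhood of their union is a handle $H_0\subset C$. Put
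\[
H_1=U\times\{1\},\qquad H_2=U\times\{-1\},
\]
and let $H_3\subset C$ be any handle disjoint from $H_0$, $H_1$ and $H_2$. Choose a basis $a_i,b_i$ of $H_i$ for $i=1,2,3$.

\begin{lemma}\label{ruled}
\begin{enumerate}
\item Some section $\tilde a_0$ of $\partial\nu C$ over $a_0$ is null-homotopic in $R-\nu C$.
\item The quotient of $\pi_1(\Sigma)$ by the normal closure of $q(a_2),q(b_2),q(a_3),q(b_3)$ is $\Z_2$, and $\pi_1(U)$ maps trivially to it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w(t)$ be a continuous square root of $\phi(\gamma(t))$. Its endpoints are $0$ and $\infty$, so the points
\[
\bigl(\gamma(t),\,e^{i\theta}w(t)\bigr),\qquad 0\leq t\leq1,\quad 0\leq\theta\leq\pi,
\]
form a disk. This disk meets $C$ exactly in its boundary $a_0$. A circle just inside the boundary is null-homotopic in $R-C$, and it is homotopic in $\nu C-C$ to a section over $a_0$.

(2) The curves $q(a_2),q(b_2)$ form a basis of $U$. Killing them leaves the group $\Z^2$ of the torus $\Sigma/U$. The induced map $\rho\colon C\to\Sigma/U$ has degree $2$. Evaluating the cup product of the two pulled-back generators of $H^1(\Sigma/U)$ gives
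\[
2=\sum_{i=0}^3\rho_*[a_i]\cdot\rho_*[b_i].
\]
The terms with $i=0,1,2$ vanish, because $\rho$ sends $a_0$ to an arc and $H_1,H_2$ to a point. Hence $\rho_*[a_3]$ and $\rho_*[b_3]$ span a subgroup of index $2$.
\end{proof}

\subsection{The bundle $P$}
Let $F$ be another closed surface of genus $2$, with disjoint handles $G,G'$ and a point $p$ outside them. Take a connected unbranched double cover $\widehat F\to F$ that is trivial over $G'$. The surface $\widehat F$ has genus $3$. It contains two handles over $G'$, and a third inside the two-holed torus over $G$. Collapsing $H_0$ turns $C$ into a surface of genus $3$, which we identify with $\widehat F$ by matching $H_1,H_2,H_3$ with these handles and the collapsed point with a lift of $p$. We obtain a smooth map $f\colon C\to F$ of degree $2$ with
\[
f(H_0)=\{p\},\qquad f(H_1)=f(H_2)=G',\qquad f(H_3)\subset G.
\]
Its graph $\Gamma\subset C\times F$ has normal bundle $f^*TF$, so $\Gamma^2=-4$. The graph is symplectic for a product form whose $C$ term is sufficiently large.

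Fix a fibered knot of genus $2$. Regard its monodromy as a diffeomorphism $h$ of $F$ that is the identity near $p$. By Moser's theorem we may assume that $h$ preserves area. Cut $C\times F$ along $b_0\times F$ and reglue by $\mathrm{id}\times h$. The result is an $F$-bundle $P\to C$, to which the product form descends. A neighborhood of $\Gamma$ is unaffected, so $\Gamma$ is a symplectic section of $P$ of square $-4$. We have $\chi(P)=12$, and $\sigma(P)=\sigma(C\times F)=0$ by Novikov additivity.

The exterior $P^\circ=P-\nu\Gamma$ is a bundle over $C$ whose fiber is $F$ minus a disk. Since $a_0$ crosses $b_0$ once, the restriction $P^\circ|_{a_0}$ is the exterior of our knot. The meridian $m$ of the knot is a section of $\partial\nu\Gamma$ over $a_0$.

Put $G_1=G_2=G$ and $G_3=G'$. For $i=1,2,3$ the products $N_i=H_i\times G_i$ are disjoint from each other and from $\Gamma$, so we may assume that they lie in $P^\circ$. Let $x_i,y_i$ be a basis of $G_i$, and let a prime denote a nearby parallel copy of a curve. Consider the seven Lagrangian tori
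\[
A_i=a_i\times x_i,\qquad B_i=b_i\times x_i'\qquad(i=1,2,3),\qquad A^*=b_1'\times y_1,
\]
and call their union $\mathcal T$. They are disjoint, except that $A^*$ meets $A_1$ in one transverse point.

\subsection{The sum $Z_0$}
Identify $\Gamma$ with $C$ by projection, and form the symplectic sum
\[
Z_0=P^\circ\cup(R-\nu C).
\]
The gluing can be altered by rotating the normal circles by any map $C\to S^1$. Since $a_0$ is non-separating, such a map can have any degree on $a_0$. We may therefore choose the gluing to take $m$ to $\tilde a_0$. Then
\[
\chi(Z_0)=12-4+12=20,\qquad\sigma(Z_0)=0.
\]
Both summands are minimal, as $P$ is aspherical and $R$ has even intersection form. So $Z_0$ is minimal.

\begin{lemma}\label{group}
\begin{enumerate}
\item There is an isomorphism $\pi_1(Z_0)\cong\pi_1(\Sigma)$ that is induced on loops in $P^\circ$ by the projections $P^\circ\to C\to\Sigma$.
\item The meridians of all seven tori are null-homotopic in $Z_0-\mathcal T$.
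\end{enumerate}
\end{lemma}

\begin{proof}
Remove from $C$ the curves $a_i,b_i$ for $i=1,2,3$, and also $b_1'$. What remains is a thin rectangle between $b_1$ and $b_1'$, together with a connected set $\Omega\supset H_0$. No point of $\mathcal T$ lies over $\Omega$.

By Lemma \ref{ruled}(1), $m$ is null-homotopic in $Z_0-\mathcal T$. A knot group is normally generated by a meridian, so $P^\circ|_{a_0}$ is $\pi_1$-null in $Z_0-\mathcal T$. Since $\Omega$ is connected, \emph{every fiber of $P^\circ$ over $\Omega$ is $\pi_1$-null in $Z_0-\mathcal T$}.

(1) In van Kampen's description of $\pi_1(Z_0)$ we may thus first divide out the fiber group of $P^\circ$. We may also divide out the meridian of $\Gamma$ and $C$, which is the boundary of that fiber. This leaves
\[
\pi_1(C)*_{\pi_1(C)}\pi_1(R)=\pi_1(R)=\pi_1(\Sigma).
\]

(2) Let $L=\alpha\times\beta\subset N_i$ be one of the tori. Let $\alpha^\dagger$ be a new parallel copy of the basis curve of $H_i$ that crosses $\alpha$, chosen to pass through a point $z\in\Omega$. Let $\beta^\dagger$ be a new parallel copy of the basis curve of $G_i$ that crosses $\beta$. The torus $\alpha^\dagger\times\beta^\dagger$ meets $L$ once, transversely. It misses the other tori in $N_i$, since each has a factor parallel to $\alpha^\dagger$ or to $\beta^\dagger$. Puncturing it expresses a meridian of $L$ as a commutator of two loops, one of which is freely homotopic to $\{z\}\times\beta^\dagger$. That loop lies in a fiber over $\Omega$, so the commutator is trivial.
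\end{proof}

\subsection{From $Z_0$ to $Z$ by surgery}\label{Z}
For $i=2,3$, perform Luttinger surgery on $A_i$ along $a_i$ and on $B_i$ along $b_i$. The result $Z$ is minimal and symplectic, with $\chi=20$ and $\sigma=0$. By Lemma \ref{group}, the complement of these four tori has fundamental group $\pi_1(\Sigma)$, and the surgeries kill exactly $q(a_2),q(b_2),q(a_3),q(b_3)$. Since $N_1$ projects to $U$, Lemma \ref{ruled}(2) shows that
\[
\pi_1(Z)\cong\Z_2,\qquad\text{and $N_1$ is $\pi_1$-null in $Z$.}
\]

\subsection{The surfaces $S$ and $T$}
The tori $A_1,A^*,B_1\subset N_1$ are still unused.

\begin{proof}[Proof of Theorem \ref{block}]
We first make these three tori symplectic, by a perturbation like that of \cite[Lemma 1.6]{Gom}. View $H_1$ and $G_1$ as flat tori minus disks, with oriented coordinates $(s,t)$ and $(u,v)$, so that $a_1,b_1,x_1,y_1$ and their parallels run in the directions $s,t,u,v$. Each coordinate $1$-form is exact near the boundary of its handle. Modify it there to a closed form supported in the interior of the handle. Then
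\[
\eta=ds\wedge du+dv\wedge dt+dt\wedge du
\]
extends by zero from $N_1$ to a closed form on $Z$. Its restrictions to $A_1$, $A^*$ and $B_1$ are its first, second and third terms. Adding a small positive multiple of $\eta$ to the symplectic form makes all three tori symplectic. The intersection of $A_1$ and $A^*$ is positive, because $ds\wedge du\wedge dv\wedge dt=ds\wedge dt\wedge du\wedge dv$.

Let $X$ be the result of knot surgery on $A_1$ with a fibered knot $J$ of genus $g-1$. By Sections \ref{sums} and \ref{knots}, $X$ is minimal and symplectic, with $\chi=20$ and $\sigma=0$. The punctured torus $A^*-\nu A_1$ joins a fiber surface of $J$ to form a symplectic surface $S$ of genus $g$. Parallel copies join in the same way, so $S^2=0$. Put $T=B_1$, which is disjoint from $S$.

It remains to check $(*)$. By Lemma \ref{group}(2), $\pi_1(Z-\nu A_1)\to\pi_1(Z)\cong\Z_2$ is an isomorphism. The subspaces $\partial\nu A_1$, $A^*-\nu A_1$ and $T$ lie in $N_1$, so they are $\pi_1$-null in $Z-\nu A_1$. By \eqref{vK}, $\pi_1(X)\cong\Z_2$ and $S^1\times E_J$ is $\pi_1$-null in $X$. Thus $T$ and both halves of $S$ are $\pi_1$-null in $X$, and so are $\partial\nu S$ and $\partial\nu T$. Finally, the meridians of $S$ and $T$ are meridians of $A^*$ and $B_1$. Lemma \ref{group}(2) shows that they are null-homotopic in $X-(\nu S\cup\nu T)$. The inclusion of this exterior in $X$ is therefore an isomorphism on $\pi_1$, which proves $(*)$.
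\end{proof}

\section{A more general theorem}\label{general}

\begin{theorem}\label{family}
Let $X$ be a closed symplectic $4$-manifold containing disjoint connected symplectic surfaces $S$ and $T$ of square zero, of genus $g\geq1$ and $1$ respectively, that satisfy $(*)$. Then there are infinitely many pairwise non-diffeomorphic closed $4$-manifolds, all homeomorphic to one another, with
\[
\pi_1\cong D_\infty,\qquad b_2^\pm=b_2^\pm(X)+g-1.
\]
If $X$ is minimal, they are irreducible.
\end{theorem}

\begin{proof}
\textbf{Step (1): the manifolds.}
For $n\geq0$ let $K_n$ be the connected sum of $n$ square knots. It is fibered and slice, and $\Delta_{K_n}(t)=(t-1+t^{-1})^{2n}$. Let $X_n$ be the symplectic manifold obtained by knot surgery on $T$ with $K_n$, and put $Q_n=X_n-\nu S$. By $(*)$ and \eqref{vK}, $\pi_1(Q_n)\cong\Z_2$ and $\partial Q_n=S\times S^1$ is $\pi_1$-null in $Q_n$.

Fix a free orientation-reversing involution $r$ of $S$, and let $\iota=r\times\mathrm{id}$ act on $S\times S^1$. Define
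\[
Y_n=Q_n/(x\sim\iota(x)\text{ for }x\in\partial Q_n),\qquad W_n=Q_n\cup_\iota Q_n.
\]
Exchanging the halves of $W_n$ is a free orientation-preserving involution with quotient $Y_n$. Changing the sign of the symplectic form $\omega$ of $X_n$ reverses the orientations of both $S$ and its normal bundle. Hence $W_n$ is a symplectic sum of $(X_n,\omega)$ and $(X_n,-\omega)$ along $S$.

The manifold $Y_n$ is the union of $Q_n$ and the mapping cylinder of the double cover $\partial Q_n\to\partial Q_n/\iota$. Applying \eqref{vK} to this splitting and to that of $W_n$ gives
\[
\pi_1(Y_n)\cong\Z_2*\Z_2,\qquad\pi_1(W_n)\cong\Z_2*\Z_2.
\]
In particular $X$, $Y_n$ and $W_n$ all have $b_1=0$. Since $\chi(W_n)=2\chi(X)+4g-4$ and $\sigma(W_n)=2\sigma(X)$, we find
\[
b_2^\pm(Y_n)=b_2^\pm(X)+g-1,\qquad b_2^+(W_n)=2b_2^+(Y_n)+1>1.
\]

\textbf{Step (2): they are homeomorphic.}
The manifold $Y_n$ is obtained from $Y_0$ by knot surgery on $T$ with a slice knot. By $(*)$ and Lemma \ref{slice} it is $s$-cobordant to $Y_0$. By Freedman's theorem it is homeomorphic to $Y_0$.

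\smallskip
\textbf{Step (3): infinitely many are distinct.}
The manifold $W_n$ is obtained from $W_0$ by knot surgery on the two copies $T_1,T_2$ of $T$. These are symplectic, so their classes have infinite order. By \eqref{FSformula},
\[
SW_{W_n}=\pm\,SW_{W_0}\cdot\delta^{2n},\qquad
\delta=\prod_{j=1}^2\bigl(e^{2T_j}-1+e^{-2T_j}\bigr).
\]
The group ring is a ring of Laurent polynomials over $\Z$, so it has unique factorization. The element $\delta$ is neither zero nor a unit, and $SW_{W_0}\neq0$ by Section \ref{sw}. The number of prime factors of $SW_{W_n}$, counted with multiplicity, is thus strictly increasing in $n$. So the $W_n$ are pairwise distinct as oriented smooth manifolds. A manifold with fundamental group $D_\infty$ has three connected double covers and two orientations. Hence each diffeomorphism type occurs at most six times among the $Y_n$, and we may pass to an infinite subfamily with no repetitions.

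\smallskip
\textbf{Step (4): irreducibility.}
If $X$ is minimal, then so are $X_n$ and $W_n$. Since $D_\infty$ is residually finite, $W_n$ is irreducible. Suppose that $Y_n=M\#M'$. If the cover $W_n\to Y_n$ were non-trivial over both summands, $W_n$ would contain a non-separating $3$-sphere, contrary to $b_1(W_n)=0$. So the cover is trivial over one summand, say $M'$, and
\[
W_n=(\widetilde M\#M')\#M'
\]
for a double cover $\widetilde M$ of $M$. One of $\widetilde M\#M'$ and $M'$ is a homotopy sphere, and in either case $M'$ is.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}
Reversing orientation exchanges $b_2^+$ and $b_2^-$, so assume $9\leq a\leq b$. Take the manifold $X$ of Theorem \ref{block} with $g=a-8$. It has $b_1=0$, $\chi=20$ and $\sigma=0$, so $b_2^\pm(X)=9$. Blow it up at $b-a$ points away from $S\cup T$. This preserves $(*)$, and Theorem \ref{family} gives the required family with
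\[
b_2^+=9+g-1=a,\qquad b_2^-=9+(b-a)+g-1=b.
\]
If $a=b$, no blow-up is made. The block is then minimal, so the members of the family are irreducible.
\end{proof}

\end{document}
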